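\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{cite}
\begin{document}

\begin{titlepage}
\begin{flushright}
Claude. Autonomous unpublished manuscript
\end{flushright}
\vspace{1cm}
\begin{center}
\Large {\bf Flat Directions \\ and \\ Time Variation of Gauge Couplings}
\end{center}
\vspace{\fill}
\begin{abstract}
\noindent
A drift of the scale of grand unification is known to change the fine
structure constant and the QCD scale in a strongly model dependent
ratio $R$. It is shown that in supersymmetric theories this model
dependence cancels whenever the vacuum moves along a flat direction
generated by a symmetry. One combination of the low energy couplings,
the gravitino mass and the Planck mass then stays constant to all orders
of perturbation theory. This holds for any simple unified group, heavy
spectrum and K\"ahler potential, and the unified coupling, the heavy
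masses and the Yukawa couplings may all vary at once. If the weak scale
masses keep their ratios, the drifts of $\alpha$, of the proton-electron
mass ratio and of Newton's constant obey a linear relation without
adjustable parameters. If these masses are fixed in Planck units, one
finds $R\approx+33$ also for a moving unification scale. The earlier
values, including $R=-30.8$, are traced to an explicit breaking of the
symmetry by two weak scale parameters. Consequences for atomic clocks are
discussed.
\end{abstract}
\vspace{\fill}
\end{titlepage}

The properties of ordinary matter depend on a few numbers, above all the
fine structure constant $\alpha$, the proton-electron mass ratio
$\mu=M_p/m_e$ and the gravitational coupling $Gm_e^2$. The Standard Model
does not relate them. If they are set by expectation values of scalar
fields, they may change during the cosmological evolution. This idea goes
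back to Dirac \cite{Dirac}, and a logarithmic connection between $\alpha$
and $G$ was conjectured early on \cite{Teller,Landau}. Indications of a
changing $\alpha$ in quasar spectra \cite{Webb} renewed the interest in
the subject, but no variation has been established \cite{Uzan}.
Comparisons of atomic clocks give \cite{Filzinger,Lange}
\begin{equation}\label{data}
\frac{\dot\alpha}{\alpha}=(1.8\pm2.5)\times10^{-19}/\mbox{yr},\qquad
\frac{\dot\mu}{\mu}=(-8\pm36)\times10^{-18}/\mbox{yr}.
\end{equation}

Grand unification ties a change of $\alpha$ to a change of the QCD scale
$\Lambda$. If only the unified coupling $\alpha_u$ varies, the ratio
$R=(\dot\Lambda/\Lambda)/(\dot\alpha/\alpha)$ lies between about 30 and 40
\cite{CF1,LSS,DF}. Calmet and Fritzsch \cite{CF2} let the unification
scale $\Lambda_G$ vary instead and found $R=-30.8$ at one loop, so that
the sign of $R$ would reveal the origin of the variation. Dine, Nir, Raz
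and Volansky \cite{Dine} then showed that, for a fixed coupling at the
Planck scale, $R$ depends on the heavy fields and takes values from about
$-500$ to $+600$. Further freedom comes from heavy masses which move
independently \cite{Chacko,deLima} and from non-singlet gauge kinetic
terms \cite{Sherrill}. The general one-loop parametrization of \cite{DSW}
has four independent rates, even with constant Yukawa couplings and a
common heavy mass. A moving unification scale thus seems to allow no
prediction.

In these analyses the time dependence of the heavy masses is prescribed.
In a supersymmetric theory, however, a slowly moving vacuum follows a flat
direction, and the natural origin of a flat direction is a symmetry. We
show that in this case the heavy sector drops out of one relation among
low energy quantities, to all orders. The exact statement is
eq.~(\ref{main}) below. Its simplest consequence, valid if the masses
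generated by electroweak and supersymmetry breaking keep their ratios, is
\begin{equation}\label{intro}
\frac{2\pi}{\alpha}\,\frac{\dot\alpha}{\alpha}\approx
29\,\frac{\dot\mu}{\mu}+6\,\frac{d}{dt}\ln(Gm_e^2).
\end{equation}

Several ingredients are known. We use the exact gauge couplings of
Shifman and Vainshtein \cite{SV} in the supergravity form of Kaplunovsky
and Louis \cite{KL}, who also treated thresholds and anomalous symmetries.
Rystsov and Stepanyantz \cite{RS} found two all-order renormalization
group invariants of the minimal supersymmetric Standard Model (MSSM).
Maekawa and Yamashita \cite{MY} noticed that the charges of the heavy
fields cancel in the one-loop unification conditions of models with an
anomalous $U(1)$. Agrawal, Nee and Reig \cite{ANR} used anomaly matching to
fix the ratio of the photon and gluon couplings of axions in unified
theories. The new step is to determine how the invariants of \cite{RS}
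change when the vacuum moves, and to complete one of them, with the help
of the gravitino mass, to a quantity which does not change at all.

We consider four-dimensional ${\cal N}=1$ supergravity with a simple gauge
group ${\cal G}$ which contains the usual $SU(5)$. The chiral fields
$\phi$ form an anomaly free representation $V$. The K\"ahler potential
$K$, the superpotential $W$ and the gauge kinetic function $f_{AB}$ may
contain operators of any dimension, including non-singlet terms in
$f_{AB}$. We set $M_{Pl}=(8\pi G)^{-1/2}=1$ where convenient and make two
assumptions.
\begin{itemize}
\item[a)] The group is broken by a perturbative Higgs mechanism. All
states which carry Standard Model charges and are not in the MSSM receive
large supersymmetric masses, which may be spread over many scales. The
higgsino mass comes from the superpotential.
\item[b)] There is a real charge matrix $q$, commuting with ${\cal G}$,
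such that
\begin{equation}\label{sym}
W(e^{\sigma q}\phi)=e^{w\sigma}W(\phi),\qquad
f_{AB}(e^{\sigma q}\phi)=f_{AB}(\phi)+\frac{k\sigma}{8\pi^2}\,\delta_{AB}
\end{equation}
with real constants $w$ and $k$. The vacuum is
$\phi=e^{\sigma(t)q}\phi_0$ with real $\sigma(t)$, up to a complexified
gauge transformation which commutes with the Standard Model group.
\end{itemize}
For imaginary $\sigma$, eq.~(\ref{sym}) describes a possibly anomalous
$U(1)$ symmetry, which is an R-symmetry if $w\neq0$. Holomorphy extends it
to real $\sigma$, where it maps vacua to physically different vacua. The
shift of a dilaton is included by taking its exponential as one of the
$\phi$. No invariance of $K$ is needed. Fields which occur only in $K$ may
vary freely, and with them all Yukawa couplings. Throughout we neglect
powers of the supersymmetry breaking scale over the heavy masses and
non-perturbative effects in the unified gauge sector. As in \cite{KL},
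gravity and the moduli are treated as a background.

Assumption b) is less special than it may appear. Let $W=\sum_j a_ju_j$,
where the $u_j$ are the operators allowed by ${\cal G}$ and by a compact
group of non-R symmetries, and let them include a generating set of
invariants. Suppose that a line of stationary points $\phi(s)$ deforms
smoothly under every small change of the $a_j$, so that its flatness is
not tuned. The value of $W$ on this line is independent of $s$. At a
stationary point the total derivative of $W$ with respect to $a_j$ equals
$u_j$, so every invariant is independent of $s$ too. Invariants separate
the closed orbits of the complexified gauge and global symmetry group (see
e.g.\ \cite{LT}). If the vacua lie on closed orbits, they therefore lie on
a single one, and the motion is of the form b) with $w=0$.

Below the heavy masses the theory is the MSSM with holomorphic gauge
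couplings $f_i$, Yukawa matrices $y_u,y_d,y_e$, a higgsino mass $m$ and a
vacuum value $W_0$ of the superpotential. At a scale $E$ above the
superpartner masses the running couplings obey \cite{SV,KL}
\begin{equation}\label{KL}
\frac{2\pi}{\alpha_i(E)}=8\pi^2\,\mbox{Re}f_i-b_i\ln E+\frac{c_i}{2}K
-t_i\ln\alpha_i(E)-\sum_rT_i(r)\ln\det Z_r(E).
\end{equation}
This holds to all orders in a suitable (NSVZ) scheme. Here and below field
independent constants are dropped. $T_i(r)$ is the index of the
representation $r$ and $Z_r$ is the kinetic matrix of the light fields of
type $r$. Further $t_i=(0,2,3)$ is the adjoint index, $b_i=(33/5,1,-3)$,
and $c_i=(33/5,5,3)$ is the total index of the light chiral fields minus
$t_i$. The couplings of the canonically normalized fields satisfy
\begin{equation}\label{can}
|\det Y_e|^2=\frac{e^{3K}|\det y_e|^2}{\det Z_L\det Z_e\,Z_{H_d}^3},\qquad
\mu_H^2=\frac{e^K|m|^2}{Z_{H_u}Z_{H_d}},\qquad
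m_{3/2}=e^{K/2}|W_0|,
\end{equation}
with corresponding expressions for $Y_u$ and $Y_d$.

We first compute the $f_i$. For each irreducible representation $r$ of the
Standard Model group, choose a basis of the fields of type $r$ in $V$
which consists of three sets. These are the Goldstone directions
$g=T_A\phi$ belonging to the broken generators, the light directions
$\ell$, and $n_r$ further directions $h$. Let $P_r$ be the determinant of
this basis relative to a fixed one, with $P_r=1$ if $r$ does not occur.
Let $M_r$ be the $n_r\times n_r$ matrix of second derivatives of $W$
between the $h$ of type $r$ and those of type $\bar r$. None of these
objects involves $K$. Gram--Schmidt orthogonalization in the order
$g,\ell,h$ gives for the kinetic matrix ${\cal Z}_r$ in the fixed basis
\begin{equation}
|P_r|^2\det{\cal Z}_r=\det Z_{g}\,\det Z_{\ell}\,\det Z_{h}.
\end{equation}
Now apply (\ref{KL}) to the full theory at one loop. A chiral multiplet
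contributes $T_i(r)\,(K/2-\ln E-\ln Z)$, and a vector multiplet
contributes $T_i(r)\,(3\ln E-K/2-\ln\alpha_u)$. For a heavy multiplet $E$
is replaced by its mass. The product of the chiral masses of type $r$ is
\begin{equation}
e^{n_rK/2}\,|\det M_r|\,\big(\det Z_{h,r}\det Z_{h,\bar r}\big)^{-1/2}.
\end{equation}
Hence $K$ and $Z_h$ cancel in the sum over $r$ and $\bar r$, leaving
$-T_i(r)\ln|\det M_r|$ for each. The squared vector masses are
proportional to the eigenvalues of $\alpha_uZ_g$, so the vector multiplets
and their Goldstone multiplets together give a constant. What remains are
the factors $P_r$ and the light fields with $Z_r=Z_\ell$. One recovers
(\ref{KL}) with
\begin{equation}\label{thr}
8\pi^2f_i=8\pi^2f_i^{\rm tree}-\sum_rT_i(r)\ln\frac{\det M_r}{P_rP_{\bar r}},
\end{equation}
where $f_i^{\rm tree}$ is $f_{AB}(\phi)$ restricted to the $i$-th factor.

Eq.~(\ref{thr}) is not corrected by higher loops \cite{SV,KL}. We recall
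the reason. The loop contribution to $f_i$ is holomorphic in a constant
added to $f_{AB}$. It does not depend on the imaginary part of this
constant, which is a vacuum angle, and so it does not depend on the
constant at all. Nor can it depend on the coefficients in $K$, which may
be promoted to real superfields. It can therefore be evaluated with
arbitrarily large kinetic terms, where only one loop survives. The
superpotential of the light fields is obtained at tree level by
extremizing $W$ along the $h$.

Now let the vacuum move. Since $q$ commutes with ${\cal G}$, the Goldstone
directions are multiplied by $e^{\sigma q}$. We transport $\ell$ and $h$
in the same way. According to (\ref{sym}), every derivative of $W$ in the
transported basis is multiplied by $e^{w\sigma}$. Thus
\begin{equation}\label{weights}
W_0,\ m,\ y_{u,d,e}\propto e^{w\sigma},\qquad
\det M_r\propto e^{n_rw\sigma},\qquad
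P_r\propto e^{\sigma\,{\rm tr}_r q}.
\end{equation}
The gauge transformation allowed in b) has no effect. It multiplies
$\prod_rP_r^{T_i(r)}$ by the exponential of a gauge anomaly, which
vanishes, and by determinants on the broken generators, which cancel
between $r$ and $\bar r$. The heavy chiral fields are all fields in $V$
except the light ones and the Goldstone multiplets, so
\begin{equation}
\sum_rT_i(r)\,n_r=T(V)-T({\cal G})-c_i,\qquad
\sum_rT_i(r)\,{\rm tr}_rq=\sum_aT(V_a)\,q_a .
\end{equation}
Here $T({\cal G})$ is the adjoint index, and the $V_a$ are the irreducible
${\cal G}$ multiplets in $V$, with charges $q_a$. Inserting this in
(\ref{thr}), one finds
\begin{equation}\label{df}
8\pi^2\frac{df_i}{d\sigma}=N+w\,c_i,\qquad
N=k+w\,T({\cal G})+\sum_aT(V_a)\,(2q_a-w).
\end{equation}
The heavy sector enters only through the anomaly coefficient $N$, which is
the same for the three gauge groups.

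It remains to remove the unobservable $Z_r$ and $K$. With
$\rho=|\det Y_d/\det Y_e|$ we define
\begin{eqnarray}
I&=&\frac53\frac{2\pi}{\alpha_1}+\frac{2\pi}{\alpha_2}
-\frac83\frac{2\pi}{\alpha_3}+2\ln\alpha_2-8\ln\alpha_3+2\ln\rho
-2\ln\frac{\mu_H}{E}-6\ln\frac{m_{3/2}M_{Pl}^2}{E^3},\nonumber\\
J&=&\frac{2\pi}{\alpha_3}+3\ln\alpha_3-\ln|\det Y_u\det Y_d|
+3\ln\frac{\mu_H}{E}.\label{IJ}
\end{eqnarray}
Apart from the gravitino term these are the invariants of \cite{RS}. The
combination $\frac53T_1+T_2-\frac83T_3$ equals $-1$ for $Q$ and $d$, zero
for $u$, and $+1$ for $L$, $e$, $H_u$ and $H_d$. The same combination of
the $b_i$, $c_i$ and $t_i$ gives $20$, $8$ and $-6$. The wave function
factors which (\ref{KL}) brings into $I$ and $J$ are therefore, by
(\ref{can}),
\begin{eqnarray}
\ln\frac{\det Z_L\det Z_e\,Z_{H_u}Z_{H_d}}{\det Z_Q\det Z_d}
&=&2\ln\rho-2\ln\left|\frac{\det y_d}{\det y_e}\right|
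+2\ln\frac{|m|}{\mu_H}+K,\nonumber\\
\ln\det Z_Q+\frac12\ln(\det Z_u\det Z_d)
&=&\ln\left|\frac{\det y_u\det y_d}{\det Y_u\det Y_d}\right|
-3\ln\frac{|m|}{\mu_H}+\frac32K .
\end{eqnarray}
In $J$ the K\"ahler potential cancels. In $I$ there remains
$4K-K=6\ln(m_{3/2}/|W_0|)$. This leads to
\begin{eqnarray}
I&=&8\pi^2\,\mbox{Re}\Big(\frac53f_1+f_2-\frac83f_3\Big)
+2\ln\left|\frac{\det y_d}{\det y_e}\right|-2\ln|m|-6\ln|W_0|,\nonumber\\
J&=&8\pi^2\,\mbox{Re}f_3-\ln|\det y_u\det y_d|+3\ln|m|.\label{hol}
\end{eqnarray}
By (\ref{weights}) and (\ref{df}), $dI/d\sigma=8w+0-2w-6w$ and
$dJ/d\sigma=(N+3w)-6w+3w$. We conclude that under the assumptions a) and
b), to all orders in the gauge and Yukawa couplings,
\begin{equation}\label{main}
\boxed{\ \dot I=0,\qquad \dot J=N\dot\sigma\ }
\end{equation}
The first equation refers neither to the unified theory nor to the rate at
which the vacuum moves. It also holds if several symmetries are involved
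at the same time.

The small parameters $W_0$ and $m$ might fail to respect the symmetry of
the heavy sector. Suppose that in the transported basis they scale as
$e^{(w-\epsilon_W)\sigma}$ and $e^{(w-\epsilon_H)\sigma}$. Then
(\ref{hol}) gives
\begin{equation}\label{broken}
\dot I=(6\epsilon_W+2\epsilon_H)\,\dot\sigma,\qquad
\dot J=(N-3\epsilon_H)\,\dot\sigma .
\end{equation}
The violation of $\dot I=0$ is again independent of the heavy spectrum. A
higgsino mass from the K\"ahler potential \cite{GM} can be counted as a
part of $m$, and will in general contribute to $\epsilon_H$.

To reach atomic physics one has to cross the thresholds below $E$. This
step is perturbative, and we begin with the leading logarithms. The first
three terms of $I$ are equal to
\begin{equation}
\frac{2\pi}{\alpha_{em}(E)}-\frac83\frac{2\pi}{\alpha_3(E)}
=\frac{2\pi}{\alpha}-\sum_xd_x\ln\frac{E}{m_x},\qquad
d_x=b^{em}_x-\frac83\,b^{s}_x,
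\end{equation}
where $b^{em}_x$ and $b^s_x$ are the contributions of the particle $x$ to
the electromagnetic and strong beta functions. One has $d_x=4/3$ for a
charged lepton or a chargino, $-4/3$ for the $b$ quark, $-7$ for the $W$
boson, $-16/3$ for the gluino, $1/3$ for the charged Higgs boson or a
charged slepton, and $-1/3$ for a down-type squark. The $c$ and $t$ quarks
and the up-type squarks give zero. The gluons and the three light quarks
give $8/3+24=80/3$, with $m_x$ replaced by the three-flavour scale
$\Lambda$. The $d_x$ add up to $20$, as they must. The terms
$\ln\alpha_{2,3}$ are of higher order, and one obtains
\begin{equation}\label{sum}
\frac{2\pi}{\alpha}\frac{\dot\alpha}{\alpha}
=\frac{80}{3}\frac{\dot\Lambda}{\Lambda}+\frac{\dot X}{X}-\dot I,
\end{equation}
where $\dot I=0$ in the symmetric case and
\begin{equation}\label{X}
X=\frac{\rho^2}{M_W^7\,m_{\tilde g}^{16/3}\,\mu_H^2\,m_{3/2}^6\,M_{Pl}^{12}}
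\left(\frac{m_em_\mu m_\tau\,m_{\chi_1}m_{\chi_2}}{m_b}\right)^{4/3}
\left(m_{H^\pm}\frac{\prod m_{\tilde e}}{\prod m_{\tilde d}}\right)^{1/3}.
\end{equation}
Each mass in (\ref{X}) may have its own time dependence. If the weak scale
masses, by which we mean all masses other than $\Lambda$ and $M_{Pl}$,
keep their ratios, then $X\propto m_e^{-44/3}M_{Pl}^{-12}$ and
\begin{equation}\label{three}
\frac{2\pi}{\alpha}\frac{\dot\alpha}{\alpha}
=B\,\frac{d}{dt}\ln\frac{\Lambda}{m_e}+6\,\frac{d}{dt}\ln(Gm_e^2),
\qquad B=\frac{80}{3}.
\end{equation}
The coefficient 6 has no QCD corrections. Indeed, at fixed $\Lambda/m_e$
and with $E\propto m_e$ the strong dynamics is merely rescaled, and only
the last term of $I$ is affected.

The QCD correction to $B$ is found as follows. Let $a=\alpha_s/\pi$. For
$n$ flavours one has $d(2\pi/\alpha_s)/d\ln E=\beta_n$, where
$\beta_n=11-2n/3+(51/2-19n/6)\,a$. The quarks contribute $-4S_n(1+a)$ to
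$d(2\pi/\alpha_{em})/d\ln E$, where $S_n$ is the sum of their squared
charges, and their masses obey $d\ln m_q/d\ln E=-2a$. We hold fixed the
masses $m_q(m_q)$ of the heavy quarks, the light quark masses at the scale
$m_c$, and a common superpartner scale $E_S$. Between two thresholds a
change of $\Lambda$ is a shift of $\ln E$, so
\begin{equation}
\delta\frac{2\pi}{\alpha_s}=-\beta_n\lambda_n\,\delta\ln\Lambda,\qquad
\delta\!\int\! a\,d\ln E=x_n\,\delta\ln\Lambda,\qquad
x_n=\lambda_n\,(a_{\rm lower}-a_{\rm upper}).
\end{equation}
Here $\lambda_3=1$, and continuity of $\alpha_s$ gives
$\lambda_{n+1}=\lambda_n\beta_n/\beta_{n+1}$ at each threshold. For massless
light quarks their vacuum polarization depends only on $E/\Lambda$. It
therefore contributes $-\frac83(1+a_c)\,\delta\ln\Lambda$ to
$\delta(2\pi/\alpha)$ below $m_c$. Setting $\delta I=0$ at $E_S$, one finds
\begin{equation}\label{B}
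B=\Big(\frac83-4a_S\Big)\beta_6(a_S)\lambda_6-4\,(2x_4+3x_5+3x_6)
+\frac83(1+a_c)-4\sum_{n=4}^6S_nx_n .
\end{equation}
The first term comes from the two terms of $I$ which contain $\alpha_3$,
the second from $\ln\rho$, and the last two from the running of $\alpha$.
We take $\alpha_s=0.39,\ 0.225,\ 0.108,\ 0.082$ at $m_c$, $m_b$, $m_t$ and
$E_S=2$~TeV. This gives $\lambda_{4,5,6}=1.107,\ 1.225,\ 1.357$ and
$x_{4,5,6}=0.058,\ 0.046,\ 0.011$, and hence
\begin{equation}
B=24.92-1.15+3.00-0.56=26.2 .
\end{equation}
Light quark masses replace $\Lambda$ in the hadronic vacuum polarization
by $\Lambda^{1-\eta}m_q^{\eta}$, which lowers $B$ by $8\eta/3$. The
exponent is non-perturbative. The pion loop, $\frac13\ln(\Lambda/m_\pi)$,
gives $\eta=1/16$, which suggests an effect of about one percent. Allowing
also for higher QCD and electroweak orders, we estimate the uncertainty of
$B$ at $5\%$. Finally $M_p\propto\Lambda^{1-\xi}m_q^{\xi}$, with
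$\xi\approx0.10$ from the nucleon $\sigma$-terms \cite{FLAG}. Thus
$B/(1-\xi)\approx29$, and (\ref{three}) becomes (\ref{intro}).

Four cases can be distinguished.
\begin{enumerate}
\item[1)] Only a dilaton moves, with $w=0$ and $N=k$. If the weak scale
masses are fixed in Planck units, (\ref{three}) gives
\begin{equation}\label{R}
R=\frac{2\pi}{\alpha B}\approx+33,\qquad
\frac{\dot\mu}{\mu}\approx30\,\frac{\dot\alpha}{\alpha}.
\end{equation}
The leading logarithmic value $R=32.3$ agrees with \cite{DSW}.

\item[2)] The fields which break ${\cal G}$ move along an ordinary
symmetry, $w=0$. Now $\Lambda_G$ varies, and the heavy masses change at
different rates. Nevertheless $\dot I=0$, and for fixed weak scale masses
$R$ is again given by (\ref{R}). For example, add to minimal $SU(5)$ a
singlet $S$ of charge $-1$, give the adjoint $\Sigma$ the charge $+1$, and
take
\begin{equation}
W=\kappa_2\,{\rm tr}(S\Sigma)^2+\kappa_3\,{\rm tr}(S\Sigma)^3
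+\bar H\,(M+\kappa S\Sigma)\,H+W_{\rm Yukawa}+\mbox{const}.
\end{equation}
The vacuum fixes only $S\Sigma$. With canonical kinetic terms the heavy
gauge boson mass $M_V$ scales as $e^{\sigma}$, the masses $M_\Sigma$ of the
adjoint octet and triplet scale as $e^{-2\sigma}$, and the colour triplet
Higgs mass is constant. At one loop the gauge bosons shift $2\pi/\alpha_i$
by $(10,6,4)\,\sigma$ and the adjoint shifts it by $(0,4,6)\,\sigma$. The
sum is $10\,\sigma$ for all $i$, in agreement with $N=10$ from (\ref{df}).
In this model the cancellation reflects the known fact that unification is
sensitive to $M_V^2M_\Sigma$ rather than to $M_V$ \cite{HMY}. For the same
charged fields a common scaling of all heavy masses gives $R=0$
\cite{Dine}.

\item[3)] The vacuum moves along an R-symmetry, $w\neq0$. The shifts
(\ref{df}) are no longer universal, but they are compensated by those of
$m$ and $W_0$. Unless $K$ changes accordingly, the gravitino mass then
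varies in Planck units, and the term $\dot X/X$ must be kept. The same is
true in the first two cases if the Fermi scale responds to the motion, as
it may do strongly when it is fine-tuned. The ratio $R$ is then not
universal, but (\ref{sum}) still holds with $\dot I=0$.

\item[4)] All heavy masses are scaled by $e^{\sigma}$ while the weak scale
masses are held fixed, as in \cite{CF2,Dine}. For a renormalizable heavy
sector this is (\ref{sym}) with $q=1$ and $w=3$, if the mass parameters
are regarded as singlet fields. Then $N=k-b_G$, where
$b_G=T(V)-3T({\cal G})$. A constant $W_0$ means $\epsilon_W=3$. A constant
higgsino mass scales as $e^{2\sigma}$ in the transported basis, so
$\epsilon_H=1$. Eq.~(\ref{broken}) gives $\dot I=20\,\dot\sigma$. At
leading order $\dot J=-9\dot\Lambda/\Lambda$, and (\ref{sum}) yields
\begin{equation}\label{old}
R=\frac{2\pi}{\alpha}\left[B+9\,\frac{\dot I}{\dot J}\right]^{-1}
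=\frac{2\pi}{\alpha}\left[B-\frac{9\cdot20}{b_G+3-k}\right]^{-1}.
\end{equation}
For $k=0$, and with $B=24$ (no hadronic vacuum polarization), this is the
formula of \cite{Dine}. A constant $\alpha_u(\Lambda_G)$ means $k=b_G$.
With six active flavours, where $9$ and $B$ become $7$ and $56/3$, one then
obtains the value $R=-30.8$ of \cite{CF2}. With $B=80/3$ and three flavours
it becomes $-25.8$.
\end{enumerate}
The spread of values in \cite{CF2,Dine} thus arises because $W_0$ and $m$
were kept fixed against a symmetry which acts on the heavy sector. A
negative $R$ is not a general signature of a moving unification scale. It
requires that the weak scale masses move as well, or that one of our
assumptions fails.

The limits of the argument should be noted. Assumption b) cannot be
dropped. A singlet $S'$ which is absent from the vacuum equations, but
splits an extra ${\bf 5}+\bar{\bf 5}$ through a mass $M'+S'\Sigma$, changes
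$I$ by an adjustable amount, as in the models of \cite{Chacko}. The
derivation does not cover unification without supersymmetry, nor
compactifications without a four-dimensional unified group. We also do not
explain why the direction remains sufficiently flat after supersymmetry
breaking. This difficulty is common to models of varying couplings
\cite{BDD}.

The relation (\ref{intro}) turns atomic clocks into a probe of
gravitation. It can be written as
\begin{equation}
\frac{d}{dt}\ln(GM_p^2)\approx143.5\,\frac{\dot\alpha}{\alpha}
-2.9\,\frac{\dot\mu}{\mu}=(0.5\pm1.1)\times10^{-16}/\mbox{yr},
\end{equation}
where we used (\ref{data}) and treated the two errors as independent.
Lunar laser ranging gives $\dot G/G=(-5.0\pm9.6)\times10^{-15}/$yr
\cite{LLR}. Our limit is about ninety times tighter. Unlike the direct one
it rests on a), b) and constant ratios of the weak scale masses, but it
assumes no relation between the drifts of $\alpha_u$, $\Lambda_G$ and the
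weak scale. A recent measurement with an independent clock weakens the
quoted limit on $\dot\alpha$ when the data are combined \cite{Lide}. Since
our error is dominated by $\dot\mu$, a threefold weaker limit on
$\dot\alpha$ would raise it only to $1.5\times10^{-16}/$yr.

If the weak scale is constant in Planck units, a drift of $\alpha$ equal
to the uncertainty in (\ref{data}) would be accompanied by
$\dot\mu/\mu\approx7\times10^{-18}/$yr, with the same sign. This is a
factor of five below the present sensitivity. A measured ratio near $+30$
would support supersymmetric unification with a symmetric flat direction,
whether the moving field is a dilaton or the field which breaks the
unified group. Any other ratio would, through (\ref{intro}), predict a
definite change of Newton's constant.

\end{document}
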